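\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\U}{U}
\newcommand{\strong}{\leqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eq}{\mathrm{eq}}

\title[Failure of the dichotomy for regular types]{Failure of the dichotomy for regular types in a small superstable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski and Shelah proved that in a superstable theory without the omitting types order property, every regular type is locally modular or non-orthogonal to a strongly regular type. We show that this dichotomy does not hold in all superstable theories. There is a small superstable theory of one ternary relation with a regular type of $\U$-rank $\omega$ that is not locally modular and is orthogonal to every strongly regular type, imaginary sorts included. The example is a non-collapsed Hrushovski construction in which a sequence of finite configurations defines a tree of finite equivalence relations.
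\end{abstract}

\maketitle

\section{Introduction}

Models of a superstable theory are analysed through its regular types, and two kinds of regular types are well understood. A locally modular type is trivial or is controlled by an abelian group \cite{HrLM}. A strongly regular type is singled out by one formula among the types non-orthogonal to it, and behaves much as in the $\omega$-stable case. Buechler's dichotomy \cite{Bu85} says that in finite rank there is nothing else: in a superstable theory, a stationary type of $\U$-rank $1$ is locally modular or has Morley rank $1$. It is one of the ingredients of the proof of Vaught's conjecture for superstable theories of finite rank \cite{Bu08}.

For types of arbitrary rank the corresponding statement is:
\begin{itemize}
\item[(D)] Every regular type is locally modular or non-orthogonal to a strongly regular type.
\end{itemize}
In 1989 Hrushovski and Shelah \cite{HS} proved (D) for countable superstable theories without the omitting types order property (OTOP). Bouscaren, Hart, Hrushovski and Laskowski \cite{BHHL} extended their theorem, in classifiable theories, to semiregular types. In another direction, Newelski \cite{Ne} generalised Buechler's argument by showing that meager regular types are locally modular. As far as we know, it has remained open whether (D) holds in every superstable theory. In their recent survey, Pillay and Tanovi\'c \cite[\S1]{PT} name a dichotomy of this form as a tool one would like to have for the infinite rank case of Vaught's conjecture.

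We show that superstability does not suffice, even for a small theory in a finite language.

\begin{introthm}
There are a complete theory $T$, in the language of one ternary relation, and a stationary regular type $p$ of $T$ such that:
\begin{enumerate}
\item $T$ is small and superstable.
\item $p$ is not locally modular, and $\U(p)=\omega$.
\item $p$ is orthogonal to every strongly regular type of $T^{\eq}$, over any parameters.
\item Every regular type of $T^{\eq}$ orthogonal to $p$ is non-orthogonal to a trivial strongly regular type of $\U$-rank $1$.
\end{enumerate}
\end{introthm}

The rank in (2) is the least possible, since a regular type of finite rank is non-orthogonal to one of rank $1$, to which Buechler's theorem applies. By (4), the class of $p$ is the only non-orthogonality class without a strongly regular member. So the failure is not inherited from types of smaller rank.

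The reason for the difference from finite rank is as follows. In Buechler's setting two independent curves of a pseudoplane meet in finitely many points, and this leaves no room for continuum many generic strong types on a curve. In Hrushovski's non-collapsed construction the intersection is infinite, and we can let its points carry all labels from a Cantor set. It remains to make the labels visible in a finite language without losing smallness, and to show that no imaginary can forget them.

Our theory has $2^{\aleph_0}$ countable models (Remark \ref{many}), so it says nothing about (D) for theories with fewer. We also leave the following unanswered.

\begin{question}
Does (D) hold in every countable superstable theory without the dimensional order property?
\end{question}

\subsection{Preliminaries}

Our reference for stability theory is \cite{Pi}. A theory is \emph{small} if it has countably many complete types over $\emptyset$. A stationary non-algebraic type $q\in S(A)$ is \emph{regular} if it is orthogonal to all its forking extensions. It is \emph{strongly regular} if there is $\varphi\in q$ such that, for all $B\supseteq A$, every type over $B$ containing $\varphi$ is either the non-forking extension $q|B$ or orthogonal to $q$. Strong regularity passes to non-forking extensions.

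Forking is a pregeometry on the realisations of a regular type, and the type is \emph{locally modular} if this pregeometry is modular for some non-forking extension. Two stationary types non-orthogonal to the same regular type are non-orthogonal to each other.

A \emph{hypergraph} is a set with a family of $3$-element subsets, called edges. We view it as a structure for a ternary relation $R$, and subsets carry the induced structure. For subsets $A,X$ of a hypergraph with $X\setminus A$ finite, put
\[
\delta(X/A)=|X\setminus A|-|\{\text{edges contained in }A\cup X\text{ but not in }A\}|,
\]
and $\delta(X)=\delta(X/\emptyset)$. We often write unions by juxtaposition. Then
\begin{equation}\label{submod}
\begin{gathered}
\delta(XY/A)=\delta(Y/A)+\delta(X/AY),\\
\delta(X/C)\le\delta(X/A)\quad\text{if }X\cap C\subseteq A\subseteq C.
\end{gathered}
\end{equation}
A subset $A$ of $B$ is \emph{strong} in $B$, written $A\strong B$, if $\delta(X/A)\ge0$ for all finite $X\subseteq B$. An embedding is strong if its image is.

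The following consequences of \eqref{submod} are standard \cite{Hr93,BS}. The relation $\strong$ is transitive, and $A\strong B$ implies $A\cap C\strong C$ for $C\subseteq B$. Suppose $\emptyset\strong B$. Every $X\subseteq B$ lies in a least strong subset $\cl(X)$, which is the union of the closures of the finite subsets of $X$. If $A\strong B$ and $X$ is finite, then $\cl(AX)\setminus A$ is finite and
\[
d(X/A):=\delta(\cl(AX)/A)=\min\{\delta(Y/A): X\subseteq Y\subseteq B,\ Y\text{ finite}\}.
\]
If $Y$ attains this minimum then $AY\strong B$. For arbitrary $A$ put $d(X/A)=d(X/\cl(A))$. The function $d$ is the dimension function of a pregeometry. In particular $d(x/A)\le 1$ for a point $x$, and $d(XY/A)=d(Y/A)+d(X/AY)$.

Section \ref{construction} constructs $T$ by Hrushovski's method \cite{Hr93}. Superstable generic structures that are not $\omega$-stable were built earlier, for another purpose, by Ikeda and Kikyo \cite{IK}. In Section \ref{small} we recover from $R$ the classical tree of binary splitting equivalence relations. The device of defining new relations in a generic structure by quantifying over finite configurations is used, for instance, in \cite{EW,HM}. Section \ref{forking} adapts to our class the usual description of forking and imaginaries in generic structures \cite{BS}. Sections \ref{geometry} and \ref{sr} complete the proof of the theorem.

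\section{The construction}\label{construction}

We first choose the configurations that will define the equivalence relations. They are chosen so that free amalgamation cannot create a new copy of any of them.

\begin{lemma}\label{gadgets}
There are arbitrarily large finite hypergraphs $H$ such that $\delta(H)=2$, and $\delta(X)\ge3$ for every proper subset $X\subset H$ with $|X|\ge4$.
\end{lemma}

\begin{proof}
Fix $g\ge4$. By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is a finite hypergraph $G$ whose incidence graph has no cycle of length at most $2g$, and in which every $3$-colouring of the points has a monochromatic edge.

If every non-empty subset of $G$ had a point lying in at most two of its edges, we could $3$-colour $G$ greedily. So some non-empty $W\subseteq G$ has all degrees at least $3$. Then $\delta(W)\le0$, and hence $|W|\ge4$.

Choose $H\subseteq G$ of least size subject to $|H|\ge4$ and $\delta(H)\le2$. If $4\le|X|\le g$ and $X$ has $k$ edges, then the incidence graph of $X$ is a forest, so $3k\le|X|+k-1$ and $\delta(X)\ge(|X|+1)/2>2$. Thus $|H|>g$. Now delete edges from $H$ until $\delta(H)=2$. The condition on proper subsets holds by minimality, and deleting edges preserves it.
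\end{proof}

Fix such hypergraphs $H_0,H_1,\dots$ with $5\le|H_0|<|H_1|<\cdots$. Note that $|H_n|>n$. A \emph{copy} of $H_n$ in a hypergraph is the image of $H_n$ under an injection taking edges to edges; it need not be induced.

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item Every point of $H_n$ shares an edge with at least four other points.
\item $H_n$ contains no copy of $H_m$ for $m\ne n$.
\item If $C\strong D$, then a copy of $H_n$ in $D$ is contained in $C$ or has at most three points in $C$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) For $v\in H_n$ we have $3\le\delta(H_n\setminus\{v\})=1+\deg(v)$, so $v$ lies in two edges. These meet only in $v$, since otherwise their union would be a $4$-element set with $\delta\le2$.

(2) Such a copy would be a proper subset with at least four points and $\delta\le2$.

(3) Let $H$ be the copy, and count only its own edges. At most $|H\setminus C|$ of them are not contained in $C$. Hence $\delta(H\cap C)\le\delta(H)=2$, and Lemma \ref{gadgets} applies.
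\end{proof}

\begin{definition}
A \emph{labelled hypergraph} is a hypergraph $A$ with a map $\lambda:A\to2^\omega$. It is a structure for the language $L^*=\{R\}\cup\{P_s:s\in2^{<\omega}\}$, where $P_s(x)$ says that $\lambda(x)$ begins with $s$. Let $\C$ be the class of labelled hypergraphs $A$, finite or infinite, such that:
\begin{enumerate}
\item $\emptyset\strong A$;
\item for every $n$, the labels on any copy of $H_n$ in $A$ have the same first $n$ digits.
\end{enumerate}
\end{definition}

The class $\C$ is axiomatised by universal $L^*$-sentences. If $B\cap C=A$ is a common substructure of $B$ and $C$, the \emph{free amalgam} $B\otimes_AC$ is the set $B\cup C$ with the labels and edges of $B$ and of $C$, and no other edges.

\begin{lemma}\label{amalgam}
Let $B,C\in\C$ with $A=B\cap C\strong B$, and let $D=B\otimes_AC$. Then $C\strong D$ and $D\in\C$.
\end{lemma}

\begin{proof}
For finite $X\subseteq D$ we have $\delta(X/C)=\delta(X\cap B/A)\ge0$. So $C\strong D$, and $\emptyset\strong D$ by transitivity.

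Let $H$ be a copy of $H_n$ in $D$. If $H$ has a point in $C\setminus A$, then all neighbours of this point are in $C$, so $|H\cap C|\ge5$ by Observation \ref{obs}(1). Then $H\subseteq C$ by Observation \ref{obs}(3). Otherwise $H\subseteq B$. In both cases the labels on $H$ have the same first $n$ digits.
\end{proof}

Call $M\in\C$ \emph{rich} if it has the following property:
\begin{itemize}
\item[$(*)$] If $A\strong M$ and $A\strong B\in\C$ with $B$ finite, then $B$ embeds strongly in $M$ over $A$.
\end{itemize}
Rich structures exist: take the union of a strong chain in which each instance of $(*)$ is met by an application of Lemma \ref{amalgam}. The isomorphisms between finite strong subsets of two rich structures form a back-and-forth system, which contains the empty map. Hence these maps are elementary, and all rich structures have the same $L^*$-theory. We denote it by $T^*$, and let $T$ be its reduct to $\{R\}$.

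\begin{lemma}\label{saturated}
Every $\omega$-saturated model of $T^*$ is rich.
\end{lemma}

\begin{proof}
Call a finite subset $A$ of a hypergraph \emph{$m$-strong} if $\delta(X/A)\ge0$ whenever $|X|\le m$. An \emph{$m$-embedding} is an embedding of the underlying hypergraphs which preserves the first $m$ digits of every label and has $m$-strong image. For finite $A\strong B\in\C$ and $m\ge|B|$, there is an $L^*$-sentence $\Phi_{A,B,m}$ saying that every $m$-embedding of $A$ extends to an $m$-embedding of $B$.

We check this sentence in a rich structure $M$. Given an $m$-embedding of $A$, identify $A$ with its image and change the labels of $B$ on $A$ accordingly. The result is still in $\C$, because $B$ contains no copy of $H_n$ with $n\ge m$. Let $C=\cl(A)$, computed in $M$. By Lemma \ref{amalgam} and $(*)$, we may assume that $D=B\otimes_AC$ is a strong subset of $M$. For $X\subseteq M$ with $|X|\le m$, \eqref{submod} gives
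\[
\delta(X/B)\ge\delta(X\cap D/B)+\delta(X/D)\ge\delta(X\cap D/B)=\delta(X\cap C/A)\ge0.
\]
So $B$ is $m$-strong in $M$, and $\Phi_{A,B,m}\in T^*$.

Now let $M$ be an $\omega$-saturated member of $\C$ satisfying all these sentences, and let $A,B$ be as in $(*)$. For every $m\ge|B|$ there is an $m$-embedding of $B$ over $A$. By saturation a single map is an $m$-embedding for all $m$, and this map is a strong embedding.
\end{proof}

From now on we work in a monster model $\M$ of $T^*$. Sets and models are of small cardinality, and ``strong'' means strong in $\M$. For finite $X$, the finite set $\cl(X)$ is invariant under automorphisms fixing $X$. Thus $\cl(X)\subseteq\acl(X)$ for all $X$, and elementary submodels are strong.

\begin{observation}\label{homog}\leavevmode
\begin{enumerate}
\item Every isomorphism between strong sets is elementary.
\item If $A$ is strong and $A\strong B\in\C$, then $B$ embeds strongly in $\M$ over $A$.
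\end{enumerate}
\end{observation}

\begin{proof}
A member of $\C$ is the directed union of its finite strong subsets, which gives (1). For (2), each finite $B_0\strong B$ embeds strongly over $A\cap B_0$, by Lemma \ref{saturated}. By compactness there is an embedding of $B$ over $A$ which is strong on every such $B_0$, and hence strong.
\end{proof}

\section{Regular types of the generic structure}

\subsection{$T$ is small and superstable}\label{small}

Write $xE_ny$ if $\lambda(x)$ and $\lambda(y)$ have the same first $n$ digits. Every label occurs in $\M$, so $E_n$ has $2^n$ classes, namely the sets $P_s$ with $s$ of length $n$.

\begin{lemma}\label{define}
Distinct points of $\M$ are $E_n$-equivalent if and only if they lie in a common copy of $H_n$. In particular, $E_n$ is $\emptyset$-definable in $T$.
\end{lemma}

\begin{proof}
One direction holds because $\M\in\C$. Conversely, let $xE_ny$ with $x\neq y$, and put $A=\{x,y\}$. Let $B$ be $H_n$ with two of its points identified with $x$ and $y$, and with all other points labelled $\lambda(x)$. Every subset of $H_n$ with at least two points has $\delta\ge2$, so $A\strong B$. By Observation \ref{obs}(2), $B\in\C$. By Lemma \ref{amalgam} and richness, $B\otimes_A\cl(A)$ embeds in $\M$ over $\cl(A)$.
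\end{proof}

So $T^*$ is obtained from $T$ by naming elements of $\acl^{\eq}(\emptyset)$. The two theories have the same definable sets over any model. Consequently they have the same types over models, and the same notions of forking, orthogonality, regularity and strong regularity. We will work in $T^*$, except when counting types over $\emptyset$ or countable models.

\begin{prop}\label{smallss}
The theory $T$ is small and superstable.
\end{prop}

\begin{proof}
Let $N$ be a model and $a$ a point. The set $Z=\cl(Na)\setminus N$ is finite. Since $\delta(Z/N)\ge0$, only finitely many edges of $NZ$ meet $Z$. By Observation \ref{homog}(1), $\tp(a/N)$ is determined by $Z$ with its labels, these edges, and the position of $a$ in $NZ$. Thus $|S_1(N)|\le|N|+2^{\aleph_0}$, and $T$ is superstable.

For smallness, associate with a finite tuple $\bar a$ the finite hypergraph $\cl(\bar a)$, with $\bar a$ distinguished, together with the function
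\[
(x,y)\longmapsto\sup\{n:xE_ny\}\in\omega\cup\{\infty\}
\]
on it. There are countably many such objects up to isomorphism. Suppose that $h:\cl(\bar a)\to\cl(\bar b)$ is an isomorphism between two of them. Then there is an automorphism $g$ of the tree $2^{<\omega}$ whose action on branches satisfies $g(\lambda(x))=\lambda(h(x))$ for all $x\in\cl(\bar a)$.

The class $\C$ is invariant under relabelling by $g$, so $(\M,R,g\circ\lambda)$ is rich. Now $h$ is an isomorphism from a finite strong subset of this structure to a finite strong subset of $(\M,R,\lambda)$, and is therefore elementary. Hence $\bar a$ and $\bar b$ have the same type in $T$.
\end{proof}

\subsection{Forking and imaginaries}\label{forking}

\begin{lemma}\label{independence}
Let $A\subseteq C$ be strong, let $\bar b$ be a finite real tuple, and put $B=\cl(A\bar b)$. Then $\tp(\bar b/A)$ is stationary. Moreover, $\bar b$ is independent from $C$ over $A$ if and only if $B\cap C=A$, $BC=B\otimes_AC$, and $BC$ is strong.
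\end{lemma}

\begin{proof}
For each strong $C\supseteq A$, freely amalgamate an isomorphic image of $B$ with $C$ over $A$, and embed the result strongly over $C$. By Observation \ref{homog}, the type $q_C$ of the image of $\bar b$ over $C$ does not depend on the embedding. If $A\subseteq C'\strong C$, then $B\otimes_AC'\strong B\otimes_AC$ by Lemma \ref{amalgam}, so $q_C$ extends $q_{C'}$.

The union of the $q_C$ is thus an $A$-invariant global extension of $q_A=\tp(\bar b/A)$, and so it does not fork over $A$. In a stable theory the global non-forking extensions of a type over $A$ are conjugate over $A$. Hence this extension is the only one, and both assertions follow.
\end{proof}

\begin{lemma}\label{wei}
For every $e\in\M^{\eq}$ there is a finite set $F\subseteq\M\cap\acl^{\eq}(e)$ with $e\in\dcl^{\eq}(F)$.
\end{lemma}

\begin{proof}
Write $e=f(\bar b)$, with $f$ a $\emptyset$-definable function and $\bar b$ a real tuple. Choose a model $N$ with $e\in N^{\eq}$ and $\bar b$ independent from $N$ over $e$. Let $q$ be the global non-forking extension of $\tp(\bar b/N)$, and let $Z=\cl(N\bar b)\setminus N$. Let $F$ consist of the points of $N$ which occur in $\bar b$ or lie on an edge of $NZ$ meeting $Z$. This set is finite.

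Let $C\supseteq N$ be strong and let $\bar b'$ realise the restriction of $q$ to $C$. By Lemma \ref{independence}, $\cl(C\bar b')$ is obtained by attaching the labelled hypergraph $FZ$ freely to $C$ along $F$. By Observation \ref{homog}(1), this description determines $q$. It involves no parameters outside $F$, so an automorphism fixing $F$ pointwise fixes $q$. As $q$ contains the formula $f(\bar x)=e$, we get $e\in\dcl^{\eq}(F)$.

Conversely, for every such $C$, the set $F$ is recovered from $\tp(\bar b'/C)$ in the same way as it was defined from $\tp(\bar b/N)$. So an automorphism fixing $q$ fixes $F$ setwise. Since $q$ does not fork over $e$, this applies to every automorphism over $\acl^{\eq}(e)$. Hence $F\subseteq\acl^{\eq}(e)$.
\end{proof}

\subsection{The geometry of $p$}\label{geometry}

For $\eta\in2^\omega$, let $p_\eta$ be the type over $\emptyset$ of a strong singleton with label $\eta$. By Lemma \ref{independence} it is stationary, and for every real set $A$,
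\begin{equation}\label{generic}
y\models p_\eta|A\iff\lambda(y)=\eta\text{ and }d(y/A)=1.
\end{equation}
Fix one of these types and call it $p$.

\begin{observation}\label{zero}
If $d(\bar b/A)=0$, then $\tp(\bar b/A)$ is orthogonal to every $p_\eta$.
\end{observation}

\begin{proof}
Let $C\supseteq A$, let $\bar b'\models\tp(\bar b/A)$ and let $y\models p_\eta|C$. Then $d(\bar b'/C)=0$, so $d(y/C\bar b')=d(y\bar b'/C)\ge1$. By \eqref{generic}, $y\models p_\eta|C\bar b'$.
\end{proof}

\begin{prop}\label{regular}\leavevmode
\begin{enumerate}
\item The types $p_\eta$ are regular and pairwise non-orthogonal.
\item $p$ is not locally modular.
\item $\U(p)=\omega$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of $(1)$]
By \eqref{generic}, a forking extension of $p_\eta$ has $d=0$. So it is orthogonal to $p_\eta$ by Observation \ref{zero}.

Given $\eta$ and $\zeta$, strongly embed a single edge $\{c,x,y\}$ with $\lambda(x)=\eta$ and $\lambda(y)=\zeta$. Then $d(x/c)=d(y/c)=1$ and $d(y/cx)=0$. So $x\models p_\eta|c$ and $y\models p_\zeta|c$ are dependent over $c$.
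\end{proof}

\begin{proof}[Proof of $(2)$]
Let $A$ be any strong set. By \eqref{generic}, dimension in the forking pregeometry of $p|A$ is given by $d(\,\cdot\,/A)$. Let $B=\{a_1,a_2,b_1,b_2,u\}$ have the two edges $\{a_1,b_1,u\}$ and $\{a_2,b_2,u\}$, and give every point the label of $p$. Embed $B\otimes_\emptyset A$ strongly over $A$. Computing inside $B$, we see that all five points realise $p|A$, and that
\begin{gather*}
d(a_1a_2/A)=d(b_1b_2/A)=2,\qquad d(a_1a_2b_1b_2/A)=3,\\
d(u/Aa_1a_2)=d(u/Ab_1b_2)=1.
\end{gather*}

If the pregeometry were modular, there would be $x\models p|A$ with $d(x/Aa_1a_2)=d(x/Ab_1b_2)=0$. Put $X=\cl(Aa_1a_2x)$ and $Y=\cl(Ab_1b_2x)$. Then $\delta(X/A)=\delta(Y/A)=2$ and $\delta(X\cap Y/A)\ge d(x/A)=1$. By \eqref{submod}, $\delta(XY/A)\le3$.

Every point of $X$ has dimension $0$ over $Aa_1a_2$, so $u\notin X$. Similarly $u\notin Y$. Adding $u$ to $XY$ therefore adds one point and at least two edges, so $\delta(XYu/A)\le2$. This contradicts $d(a_1a_2b_1b_2/A)=3$.
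\end{proof}

\begin{proof}[Proof of $(3)$]
Let $A$ be strong, and let $Z$ be a finite set disjoint from $A$ with $\delta(Z/A)=0$. We show by induction on $|Z|$ that $\U(Z/A)\le|Z|$. For strong $C\supseteq A$ we have
\[
0\le\delta(Z/C)\le\delta(Z/A\cup(Z\cap C))=-\delta(Z\cap C/A)\le0.
\]
So $\delta(Z/C)=0$ and $CZ$ is strong. If $Z\cap C=\emptyset$, the equality $\delta(Z/C)=\delta(Z/A)$ shows that $CZ=AZ\otimes_AC$, so $Z$ is independent from $C$ over $A$. Otherwise $\U(Z/C)\le|Z\setminus C|<|Z|$ by induction. This proves the bound.

If $\tp(x/A)$ is a forking extension of $p$, the bound applies to $Z=\cl(Ax)\setminus A$. So all forking extensions of $p$ have finite rank, and $\U(p)\le\omega$.

For the other inequality, take the hypergraph $B$ with points $x_0,\dots,x_n$, $a_0,\dots,a_{n-1}$ and edges $\{x_i,x_{i+1},a_i\}$ for $i<n$. Give all points the label of $p$ and embed $B$ strongly. Every non-empty subset of $B$ has $\delta\ge1$, so $x_0\models p$. For $j\le n$ put
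\[
A_j=\{a_0,\dots,a_{n-1},x_j,\dots,x_n\}.
\]
For $W\subseteq B\setminus A_j$, the number $\delta(W/A_j)$ counts the $x_i\in W$ with $x_{i+1}\notin WA_j$. Hence $A_j$ is strong and $\cl(A_jx_0)=B$. By Lemma \ref{independence}, $\tp(x_0/A_{j-1})$ forks over $A_j$ for $1\le j\le n$. Thus $\U(p)\ge n$ for every $n$.
\end{proof}

\subsection{Strongly regular types}\label{sr}

Let $N$ be a model and $e\in\M^{\eq}$. Take $F$ as in Lemma \ref{wei}, and put $Z_e=\cl(NF)\setminus N$. Then $Z_e$ is finite, $NZ_e$ is strong, and
\[
Z_e\subseteq\acl^{\eq}(Ne),\qquad e\in\dcl^{\eq}(NZ_e).
\]

\begin{lemma}\label{nonorth}
The following are equivalent:
\begin{enumerate}
\item $\tp(e/N)$ is non-orthogonal to $p$.
\item Some $z\in Z_e$ has $d(z/N)=1$.
\item Some point $z\in\M\cap\acl^{\eq}(Ne)$ has $d(z/N)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (2) fails, then $d(Z_e/N)=0$. By Observation \ref{zero}, $\tp(Z_e/N)$ is orthogonal to $p$, and hence so is $\tp(e/N)$. Thus (1) implies (2), and (2) clearly implies (3).

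If $z$ is as in (3), then $z\models p_{\lambda(z)}|N$ and $z$ forks with $e$ over $N$. So $\tp(e/N)$ is non-orthogonal to $p_{\lambda(z)}$, and (1) follows from Proposition \ref{regular}(1).
\end{proof}

\begin{prop}\label{main}
Let $q$ be a type of $T^{\eq}$ over a model $N$, non-orthogonal to $p$, and let $\varphi\in q$. Then $\varphi$ belongs to another type over $N$ that is non-orthogonal to $p$. Consequently, $p$ is orthogonal to every strongly regular type.
\end{prop}

\begin{proof}
Let $e\models q$. By Lemma \ref{nonorth} we can enumerate $Z=Z_e$ as $\bar z=(z_0,\dots,z_r)$ with $d(z_0/N)=1$. Write $e=f(\bar z)$, where $f$ is an $N$-definable function. Choose a formula $\psi(x,y)$ over $N$ such that $\psi(z_0,e)$ holds and $\psi(x,e')$ has finitely many solutions for every $e'$. The finite set
\[
\Lambda=\{\lambda(x):\ \models\psi(x,e)\}
\]
is the same for all realisations $e$ of $q$, because automorphisms of $\M$ preserve labels.

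For each $k\ge|Z|+3$, choose $\zeta_k\in2^\omega\setminus\Lambda$ having the same first $k$ digits as $\lambda(z_0)$. Let $B_k$ be the labelled hypergraph $NZ$ with the label of $z_0$ replaced by $\zeta_k$. If a copy of $H_n$ in $NZ$ contains $z_0$, then it has at most three points in $N$, by Observation \ref{obs}(3). In that case $n<|H_n|\le|Z|+3\le k$. So $B_k\in\C$, and by Observation \ref{homog}(2) it embeds strongly in $\M$ over $N$. Let $\bar z^k$ be the image of $\bar z$.

The types $\tp(\bar z^k/N)$ converge to $\tp(\bar z/N)$ in the Stone space. Indeed, let $\bar w$ realise a cluster point of this sequence. Then $\bar w$ has the same hypergraph diagram over $N$ as $\bar z$, and it has the same labels because $\zeta_k\to\lambda(z_0)$. Also $N\bar w$ is strong, since this is expressed by a set of formulas over $N$ which every $\bar z^k$ satisfies. So $\tp(\bar w/N)=\tp(\bar z/N)$ by Observation \ref{homog}(1). A sequence in a compact space with only one cluster point converges to it.

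Hence, for large $k$, the element $e'=f(\bar z^k)$ is defined and
\[
\models\varphi(e')\wedge\psi(z_0^k,e').
\]
Let $q'=\tp(e'/N)$. Since $\lambda(z_0^k)\notin\Lambda$, we have $q'\ne q$. The point $z_0^k$ is algebraic over $Ne'$. Its dimension over $N$ is computed inside the strong set $N\bar z^k$ and does not depend on labels, so $d(z_0^k/N)=1$. By Lemma \ref{nonorth}, $q'$ is non-orthogonal to $p$.

Finally, suppose that some strongly regular type is non-orthogonal to $p$. Let $q$ be its non-forking extension to a model, and let $\varphi$ witness its strong regularity. Take $q'$ as above. Since $p$ is regular, $q'$ is non-orthogonal to $q$. As $\varphi\in q'$ and $q'\ne q$, this is a contradiction.
\end{proof}

\begin{prop}\label{others}
Every regular type of $T^{\eq}$ orthogonal to $p$ is non-orthogonal to a trivial strongly regular type of $\U$-rank $1$.
\end{prop}

\begin{proof}
We may assume that the type is $\tp(e/N)$, with $N$ a model. The set $Z_e$ is non-empty, and $\delta(Z_e/N)=d(Z_e/N)=0$ by Lemma \ref{nonorth}. Let $Z$ be a minimal non-empty subset of $Z_e$ with $\delta(Z/N)=0$. Enumerate it as $\bar z$ and put $r=\tp(\bar z/N)$. This type is non-algebraic and is realised in $\acl^{\eq}(Ne)$, so it is non-orthogonal to $\tp(e/N)$.

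Let $F$ be the finite set of points of $N$ lying on edges of $NZ$ that meet $Z$. Let $\theta(\bar x)$ say that the entries of $\bar x$ are distinct, lie outside $F$, and carry over $F$ all the edges that $\bar z$ carries. Let $C\supseteq N$ be strong, and let $Z'$ be the set of entries of a solution of $\theta$. Let $Y\subseteq Z$ correspond to $Z'\cap C$. Then
\[
0\le\delta(Z'/C)\le\delta(Z/NY)=-\delta(Y/N).
\]
By minimality, $Y=Z$ or $Y=\emptyset$. In the first case $Z'\subseteq C$. In the second, $\delta(Z'/C)=0$, so $CZ'$ is strong and has no edges meeting $Z'$ beyond those required by $\theta$. The same then holds with $N$ in place of $C$. So $Z'$ is independent from $C$ over $N$, and its type over $N$ is determined by its tuple of labels.

It follows that every forking extension of a type over $N$ containing $\theta$ is algebraic. In particular $\U(r)=1$. Adding solutions to $C$ one at a time, we also see that solutions outside $C$ with pairwise different sets of entries are disjoint and independent over $C$. So $r$ is trivial. Moreover, a type over $N$ which contains $\theta$ and is non-orthogonal to $r$ is obtained from $r$ by permuting the variables. There are finitely many such types. Adding to $\theta$ a formula of $r$ which excludes those different from $r$, we get a formula witnessing that $r$ is strongly regular.
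\end{proof}

Propositions \ref{smallss}, \ref{regular}, \ref{main} and \ref{others} prove the theorem.

\begin{remark}\label{many}
The theory $T$ has $2^{\aleph_0}$ countable models. For $S\subseteq\omega$, start from a hypergraph without edges which has one point for each label in $\{0^\omega\}\cup\{0^n10^\omega:n\in S\}$. Build a countable strong extension $M_S\in\C$ meeting all instances of $(*)$ in which the new labels are eventually $1$, and adding no other labels. Such labels are dense in $2^\omega$, so the proof of Lemma \ref{saturated} shows that $M_S$ satisfies every $\Phi_{A,B,m}$. By the same proof, an $\omega$-saturated elementary extension of $M_S$ is rich. Hence $M_S\models T^*$.

The initial points are exactly those which are alone in their class modulo $\bigcap_nE_n$. The set $S$ consists of those $n$ for which two of them are $E_n$-equivalent but not $E_{n+1}$-equivalent. By Lemma \ref{define}, $S$ is therefore an isomorphism invariant of $(M_S,R)$.
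\end{remark}

\end{document}
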